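\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\FC}{\mathcal FC_{\mathrm b}}
\newcommand{\FCC}{\mathcal FC^\infty_{\mathrm b}}
\newcommand{\Fe}{\mathscr F_{\mathrm{exp}}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{center}{\Large\bf Binary jumps in continuum: an invariance principle for the equilibrium dynamics}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

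{\small
\begin{center}{\bf Abstract}\end{center}
\noindent In a dynamics of binary jumps, the particles of an infinite configuration in $\R^d$ move two at a time. A function $b$ of the relative position sets the rate at which a pair jumps, and a function $a$ governs each displacement. Finkelshtein, Kondratiev, Kutoviy and Lytvynov showed that the diffusively scaled generators converge on cylinder functions when $a$ is radial with compact support and $b$ is a suitably decaying $C^1$ function. We prove convergence of the processes themselves, and we find the exact condition for it. For arbitrary even, integrable, nonzero $a,b\ge0$, in every dimension and at every density, the scaled equilibrium processes converge in law in the Skorokhod space if and only if $a$ has a finite second moment. The limit is a reversible Markov process with continuous paths, whose Dirichlet form we identify. We also show that the limit of the generators does not by itself determine this process: for $d\ge2$, Markov uniqueness can fail even when $b$ is $C^1$ with compact support.
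}

\section{Introduction}

Consider particles in $\R^d$, $d\ge1$, whose positions form a locally finite set $\gamma$, and let $\Gamma$ be the space of all such sets. In the dynamics of binary jumps of Finkelshtein, Kondratiev, Kutoviy and Lytvynov \cite{FKKL}, every transition displaces two particles. We are concerned with the diffusively scaled dynamics, whose formal generator is
\begin{multline}\label{gen}
(L_\eps F)(\gamma)=\eps^{-2}\sum_{\{x_1,x_2\}\subset\gamma}\iint dh_1\,dh_2\,a(h_1)a(h_2)\\
\times\big(b(x_2-x_1)+b(x_2-x_1+\eps(h_2-h_1))\big)\\
\times\big(F(\gamma\setminus\{x_1,x_2\}\cup\{x_1+\eps h_1,x_2+\eps h_2\})-F(\gamma)\big).
\end{multline}
Throughout the paper, $a,b:\R^d\to[0,\infty)$ are \emph{even, integrable and not a.e.\ zero}, and $\pi$ is the Poisson measure of a fixed intensity $z>0$. This measure is reversible for \eqref{gen}. Integrability of $a$ and $b$ says that, under $\pi$, the mean rate of jumps from a bounded region is finite.

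The main result of \cite{FKKL}, Theorem~3 there, is that $L_\eps F\to L_0F$ in $L^2(\pi)$ for smooth cylinder functions $F$. Here
\begin{gather}
(L_0F)(\gamma)=\sum_{x\in\gamma}\sum_{y\in\gamma\setminus\{x\}}\Div_x\big(b(x-y)\,C\,\nabla_xF(\gamma)\big),\label{L0}\\
C:=\la a\ra\int a(h)\,hh^{\top}dh,\qquad \la a\ra:=\int a(h)\,dh.\notag
\end{gather}
(The constant in \cite{FKKL} corresponds to the normalization $\la a\ra=1$.) It is assumed there that $a$ is radial with compact support, that $b\in C^1_{\mathrm b}$, and that $x\mapsto\sup_{|y-x|\le R}|\nabla b(y)|$ is integrable for some $R>0$. Convergence of the semigroups or of the processes is not obtained for this scaling. The sequel \cite{FKKL2} deals with a different, Vlasov-type scaling.

The usual way of passing from generators to processes needs a uniqueness theorem for the limiting operator. For Kawasaki dynamics in continuum, Kondratiev, Kutoviy and Lytvynov \cite{KKL} obtained convergence of finite-dimensional distributions whenever the test functions form an operator core. In their work on the $N/V$-limit, Grothaus, Kondratiev and R\"ockner \cite{GKR} used Mosco convergence, assuming a property closely related to Markov uniqueness. The operator \eqref{L0} is degenerate, since a particle with no neighbours does not move. We will see that it need not be Markov unique, even under the hypotheses of \cite{FKKL}. Our proof of convergence therefore uses no uniqueness theorem. It also uses no regularity of $b$.

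The plan is the following. In Section~\ref{s2}, we construct the equilibrium process $Y_\eps$ under our standing assumptions.

In Section~\ref{s3}, we prove Mosco convergence of the Dirichlet forms under the condition
\begin{equation}\label{M}
\int_{\R^d}|h|^2a(h)\,dh<\infty.
\end{equation}
The lower bound comes from smoothing. This device is familiar from the theory of Bourgain--Brezis--Mironescu functionals, see \cite{Br,Po}, and see \cite{KSS} for such functionals with regular weights. Here we smooth by displacing all particles independently, which preserves $\pi$, and we arrange the estimates so that $b$ is never averaged. A separate argument recovers the sharp constant.

Section~\ref{s4} contains our main result, Theorem~\ref{main}: \emph{the processes $Y_\eps$ converge in law in the Skorokhod space if and only if \eqref{M} holds}. Under the hypotheses of \cite{FKKL}, the limit is the diffusion constructed in that paper. As in \cite{GKR}, tightness rests on the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. We also treat the momentum-conserving dynamics of \cite{FKKL}, for which we need an additional assumption on $a$.

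In Section~\ref{s5}, we return to the generators. We extend \cite[Theorem~3]{FKKL} to Sobolev functions $b$ and all $a$ satisfying \eqref{M}, and we give the example in which Markov uniqueness fails. The mechanism behind the example, degeneracy on a fractal set of dimension larger than $d-1$, is known in finite dimensions from the work of Lehrb\"ack and Robinson \cite{LR}.

\section{Existence of dynamics}\label{s2}

Let $\ddot\Gamma$ be the space of integer-valued Radon measures on $\R^d$ with the vague topology. We regard $\Gamma$ as a subset of $\ddot\Gamma$. We fix functions $\varphi_j\in C_0^\infty(\R^d)$ such that
\begin{equation}\label{emb}
\gamma\mapsto(\la\varphi_j,\gamma\ra)_{j\in\N},\qquad \la\varphi,\gamma\ra:=\int\varphi\,d\gamma,
\end{equation}
is a homeomorphism of $\ddot\Gamma$ onto a closed subset of $\R^\N$. The norm and scalar product of $L^2(\pi)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$. The letter $K$ stands for constants which may change from line to line, and $B_r$ is the open ball of radius $r$ about $0$ in $\R^d$.

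The class $\FC$ consists of the functions $g(\la\psi_1,\cdot\ra,\dots,\la\psi_N,\cdot\ra)$ with $g\in C_{\mathrm b}(\R^N)$ and with $\psi_i$ continuous and compactly supported. Taking $g\in C^\infty_{\mathrm b}$ and $\psi_i\in C_0^\infty$ gives the class $\FCC$. Let $\Fe\subset\FCC$ be the linear span of the functions
$$e_f(\gamma):=\exp\la\log(1+f),\gamma\ra,\qquad f\in C_0^\infty(\R^d),\quad -1<f\le0.$$

For $X=(x_1,x_2)$ and $H=(h_1,h_2)$ in $\R^{2d}$, put
\begin{gather*}
\alpha(H):=a(h_1)a(h_2),\qquad \beta(X):=b(x_2-x_1),\qquad \hat F(\gamma,X):=F(\gamma+\delta_{x_1}+\delta_{x_2}),\\
(D_\eps^HF)(\gamma,X):=\eps^{-1}\big(\hat F(\gamma,X+\eps H)-\hat F(\gamma,X)\big).
\end{gather*}
The gradient $\nabla\hat F$ is taken in $X$. On $\Gamma\times\R^{2d}$ we use the measures
$$\mu(d\gamma,dX):=\tfrac12z^2\,\pi(d\gamma)\,dX,\qquad \nu:=\beta\mu .$$
For a function $u(\gamma,X)$, set
$$(\Sigma u)(\gamma):=\frac12\sum_{x_1\in\gamma}\sum_{x_2\in\gamma\setminus\{x_1\}}u\big(\gamma\setminus\{x_1,x_2\},(x_1,x_2)\big).$$
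The Mecke identity, applied twice, reads
\begin{equation}\label{Mecke}
\int(\Sigma u)F\,d\pi=\int u\hat F\,d\mu .
\end{equation}
In particular, for each bounded Borel set $A\subset\R^{2d}$,
\begin{equation}\label{loc}
\int_{\Gamma\times A}|\hat F|\,d\mu\le\|\Sigma\one_A\|\,\|F\|,\qquad \|\Sigma\one_A\|<\infty.
\end{equation}

Fix $\eps>0$ and consider the measure
$$J_\eps:=\alpha(H)\big(\beta(X)+\beta(X+\eps H)\big)\,\mu(d\gamma,dX)\,dH.$$
The involution $(X,H)\mapsto(X+\eps H,-H)$ exchanges its two summands and changes the sign of $D^H_\eps F$. Let $\Lambda\subset\R^d$ be bounded. Since $a,b\in L^1$, the set where one of the four points $x_i$, $x_i+\eps h_i$ lies in $\Lambda$ has finite $J_\eps$-measure. Hence, for $F,G\in\FC$, we have $L_\eps F\in L^1(\pi)$ and
\begin{equation}\label{form}
-\int(L_\eps F)G\,d\pi=\int dH\,\alpha(H)\int D_\eps^HF\,D_\eps^HG\,d\nu=:\E_\eps(F,G).
\end{equation}
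By dominated convergence we also have the following fact.
\begin{itemize}
\item[(D)] Suppose that $F_n\to F$ pointwise on $\ddot\Gamma$, that each $F_n$ depends only on the restriction of $\gamma$ to $\Lambda$, and that $|F_n(\gamma)|\le K(1+\gamma(\Lambda))^k$. Then $F_n\to F$ in $L^2(\pi)$, and $D^H_\eps F_n\to D^H_\eps F$ in $L^1(J_\eps)$ and in $L^2(J_\eps)$.
\end{itemize}
We write $\E(F)$ for $\E(F,F)$, and we set a closed form equal to $+\infty$ outside its domain.

\begin{proposition}\label{exist}
{\rm i)} The form $(\E_\eps,\FC)$ is closable. Its closure, again denoted by $\E_\eps$, is a Dirichlet form with $\E_\eps(1)=0$, and $\Fe$ is dense in $D(\E_\eps)$.

{\rm ii)} Let $(P^\eps_t)$ be the corresponding semigroup. There is a stationary reversible Markov process $Y_\eps$ with c\`adl\`ag paths in $\ddot\Gamma$, marginal law $\pi$ and semigroup $(P_t^\eps)$. If $G=\la\varphi,\cdot\ra^k$ with $\varphi\in C_0^\infty(\R^d)$ and $k\in\N$, then $G\in D(\E_\eps)$ and
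\begin{equation}\label{mart}
G(Y_\eps(t))-G(Y_\eps(0))-\int_0^t(L_\eps G)(Y_\eps(s))\,ds
\end{equation}
is a martingale. Formula \eqref{form} remains valid for such functions.
\end{proposition}

\begin{proof}
i) If $F_n\to0$ in $L^2(\pi)$, then by \eqref{loc} a subsequence of $D_\eps^HF_n$ tends to zero $J_\eps$-a.e. This gives closability. Normal contractions preserve $\FC$ and do not increase $\E_\eps$, so the closure is a Dirichlet form.

Let $F=g(\la\psi_1,\cdot\ra,\dots,\la\psi_N,\cdot\ra)\in\FC$. By splitting the $\psi_i$ into positive and negative parts, we may assume $\psi_i\ge0$. By (D), it is enough to approximate $F$ when the $\psi_i$ are smooth and $g$ has compact support. Then $g$ is a uniform limit on $[0,\infty)^N$ of polynomials in $e^{-t_1},\dots,e^{-t_N}$, and (D) shows that $F$ lies in the closure of $\Fe$.

ii) Kolmogorov's theorem gives a stationary reversible Markov process with semigroup $(P_t^\eps)$. It is stochastically continuous, so we may take it measurable. By truncation and (D), we have $G\in D(\E_\eps)$ and $L_\eps G\in L^1(\pi)$, and \eqref{form} extends to $G$. In particular,
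$$\E_\eps(G,F)=-\int(L_\eps G)F\,d\pi,\qquad F\in\FC.$$
A bounded $F\in D(\E_\eps)$ is an a.e.\ limit of uniformly bounded functions from $\FC$ with bounded energies. These converge weakly in $D(\E_\eps)$, so the identity holds for $F$ too. Take $F=P_s^\eps F_0$ with $F_0$ bounded, and integrate in $s$. This yields
$$P_t^\eps G-G=\int_0^tP_s^\eps L_\eps G\,ds\quad\text{in }L^1(\pi).$$
Thus \eqref{mart} is a martingale. Being stochastically continuous, it has a c\`adl\`ag modification. Applying this to the coordinates in \eqref{emb} gives a c\`adl\`ag modification of $Y_\eps$.
\end{proof}

For bounded $b$, the process $Y_\eps$ has the law of the $\Gamma$-valued Hunt process of \cite[Theorem~1, Proposition~2]{FKKL} started from $\pi$, because the two Dirichlet forms are the same.

\section{Convergence of Dirichlet forms}\label{s3}

In this section we assume \eqref{M}. Let $F\in\FCC$, or let $F=\la\varphi,\cdot\ra$ with $\varphi\in C_0^\infty(\R^d)$. For some bounded set $\Lambda$,
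\begin{equation}\label{der}
|\nabla\hat F(\gamma,X)|+|\nabla^2\hat F(\gamma,X)|\le K\big(\one_\Lambda(x_1)+\one_\Lambda(x_2)\big).
\end{equation}
We have $D_\eps^HF=\int_0^1\la\nabla\hat F(\gamma,X+t\eps H),H\ra\,dt$. The integral $\int\one_\Lambda(x_i)\,d\nu$ is finite and unchanged by translations of $\Lambda$. So the Minkowski inequality and dominated convergence give, for each $H$,
\begin{equation}\label{quot}
\|D_\eps^HF\|_{L^2(\nu)}\le K|H|,\qquad D_\eps^HF\to\la\nabla\hat F,H\ra\ \text{ in $L^2(\nu)$ as $\eps\to0$},
\end{equation}
with $K$ independent of $\eps$ and $H$. For $F\in\FCC$, define
\begin{align*}
\Q(F)&:=\int dH\,\alpha(H)\int\la\nabla\hat F,H\ra^2\,d\nu\\
&\phantom{:}=\int\pi(d\gamma)\sum_{x\in\gamma}\la C\nabla_xF(\gamma),\nabla_xF(\gamma)\ra\sum_{y\in\gamma\setminus\{x\}}b(x-y).
\end{align*}
As $b$ is only integrable, we do not assume that $\Q$ is closable. We use its relaxation
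$$\E_0(F):=\inf\Big\{\liminf_{n\to\infty}\Q(F_n)\ \Big|\ F_n\in\FCC,\ F_n\to F\text{ in }L^2(\pi)\Big\}.$$
This is a densely defined closed quadratic form, and it equals the closure of $\Q$ whenever $\Q$ is closable, see \cite{Si,Mo}. Denote its semigroup by $(P^0_t)$.

\begin{theorem}\label{mosco}
Assume \eqref{M}. Then $\E_\eps\to\E_0$ in the sense of Mosco. That is, for each sequence $\eps_n\to0$:

{\rm(M1)} if $F_n\to F$ weakly in $L^2(\pi)$, then $\E_0(F)\le\liminf_n\E_{\eps_n}(F_n)$;

{\rm(M2)} each $F\in L^2(\pi)$ is the strong limit of a sequence $(F_n)$ satisfying $\limsup_n\E_{\eps_n}(F_n)\le\E_0(F)$.

Consequently, $P_t^\eps\to P_t^0$ strongly in $L^2(\pi)$ for every $t\ge0$, and $\E_0$ is a Dirichlet form.
\end{theorem}

\begin{remark}\label{closable}
Suppose that $b=0$ a.e.\ outside an open set $\Omega$ on which $1/b$ is locally integrable. Every lower semicontinuous $b$ has this property. Then $\Q$ is closable, so $\E_0$ is its closure. Indeed, $C$ is positive definite. Let $F_n\to0$ in $L^2(\pi)$ and $\nabla\hat F_n\to g$ in $L^2(\nu)$. By \eqref{loc} and the Cauchy inequality, $\hat F_n\to0$ and $\nabla\hat F_n\to g$ in $L^1(\Gamma\times A,\mu)$ for each compact $A\subset\{X\mid x_2-x_1\in\Omega\}$. Hence $g=0$ $\nu$-a.e.
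\end{remark}

We need three lemmas. For $s\in\R^d$, write $\bar s:=(s,s)$. The function $a$ need not be bounded below on any ball. The first lemma shows that $\E_\eps$ nevertheless controls all short jumps. It uses the invariance of $\nu$ under the shifts $X\mapsto X+\bar s$.

\begin{lemma}\label{comp}
There are $r,K>0$, depending only on $a$, such that
$$\int_{B_r\times B_r}\|D_\eps^HF\|^2_{L^2(\nu)}\,dH\le K\,\E_\eps(F),\qquad \eps>0,\ F\in\FC.$$
\end{lemma}

\begin{proof}
Put $N(H):=\|D_\eps^HF\|_{L^2(\nu)}$. From
$$D_\eps^{H+\bar s}F(\gamma,X)=D_\eps^{\bar s}F(\gamma,X)+D_\eps^HF(\gamma,X+\eps\bar s)$$
and the invariance of $\nu$, we get
\begin{equation}\label{tri}
|N(H+\bar s)-N(\bar s)|\le N(H).
\end{equation}
Choose a bounded Borel set $S$ of Lebesgue measure $|S|>0$ on which $a\ge\kappa>0$. Choose $r>0$ such that $|S\cap(S-s)|\ge|S|/2$ for $|s|\le2r$. Then
$$I:=\int_{S\times S}N(H)^2\,dH\le\kappa^{-2}\E_\eps(F).$$
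For $|s|\le2r$, integrate $N(\bar s)^2\le2N(H)^2+2N(H+\bar s)^2$ over $H\in(S\cap(S-s))^2$. This gives $N(\bar s)^2\le16|S|^{-2}I$. By \eqref{tri}, $N(\bar s)\le mN(\bar s/m)$ for $m\in\N$. Hence $N(\bar s)^2\le KI$ for all $s$ in the bounded set $B_r-S$.

Now let $H\in B_r\times B_r$. The set of $s$ with $H-\bar s\in S\times S$ is $(h_1-S)\cap(h_2-S)$. It lies in $B_r-S$ and has measure at least $|S|/2$. Averaging $N(H)^2\le2N(\bar s)^2+2N(H-\bar s)^2$ over this set, we find
$$N(H)^2\le KI+\frac4{|S|}\int_{B_r-S}\one_{S\times S}(H-\bar s)\,N(H-\bar s)^2\,ds.$$
Integration over $H\in B_r\times B_r$ finishes the proof.
\end{proof}

The next lemma says that weak limits of difference quotients are linear in the increment, however irregular $b$ is.

\begin{lemma}\label{lin}
Let $w:\R^k\to[0,\infty)$ be measurable and bounded below by a positive constant on an open ball $B$ centered at $0$. Let $\eps_n\to0$, and let $G_n\to G$ weakly in $L^2(\nu\otimes w\,dH)$. Assume that for each $m\ge2$ there are linear maps $W_1,\dots,W_m:(\R^k)^m\to\R^{2d}$ such that, for all $n$ and $U=(U_1,\dots,U_m)$,
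\begin{equation}\label{cocycle}
G_n(\gamma,X,U_0)=\sum_{j=1}^mG_n(\gamma,X+\eps_nW_jU,U_j),\qquad U_0:=U_1+\dots+U_m.
\end{equation}
Then $G(\gamma,X,H)=\la g(\gamma,X),H\ra$ a.e.\ for some $g\in L^2(\nu;\R^k)$.
\end{lemma}

\begin{proof}
Fix $m$ and $\delta>0$. Set
$$A:=\{X\mid\beta(X)\ge\delta\},\qquad A':=\{U\in B^m\mid w(U_0)\ge\delta\},\qquad \mathcal H:=L^2(\mu\otimes dU).$$
For $j=0,\dots,m$, put $G^j(\gamma,X,U):=\one_A(X)\one_{A'}(U)G(\gamma,X,U_j)$, and define $G_n^j$ likewise. The image of $\one_{A'}\,dU$ under $U\mapsto U_j$ is dominated by a multiple of $w\,dH$, and $\one_A\mu\le\nu/\delta$. So $G\mapsto G^j$ is a bounded linear map into $\mathcal H$, and $G_n^j\to G^j$ weakly.

Let $\psi$ be bounded and measurable, with bounded support in $X$, and zero outside $\Gamma\times A\times A'$. Define
\begin{align*}
\psi_n^0(\gamma,X,U)&:=\psi(\gamma,X,U)\prod_{i=1}^m\one_A(X+\eps_nW_iU),\\
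\psi_n^j(\gamma,X,U)&:=\psi_n^0(\gamma,X-\eps_nW_jU,U),\qquad j=1,\dots,m.
\end{align*}
All these functions vanish outside $\Gamma\times A\times A'$. By the continuity of translations in $L^2_{\mathrm{loc}}(dX)$ and dominated convergence, they all tend to $\psi$ strongly in $\mathcal H$. Multiply \eqref{cocycle} by $\psi_n^0$, integrate, and shift $X$ in each term on the right. We obtain
$$(G_n^0,\psi_n^0)_{\mathcal H}=\sum_{j=1}^m(G_n^j,\psi_n^j)_{\mathcal H}.$$
Letting $n\to\infty$ and varying $\psi$, we get $G^0=G^1+\dots+G^m$.

Since $\delta$ and $m$ were arbitrary, for $\nu$-a.a.\ $(\gamma,X)$ the function $u:=G(\gamma,X,\cdot)$ is square integrable on $B$ and satisfies, for all $m\ge2$,
\begin{equation}\label{add}
u(U_0)=u(U_1)+\dots+u(U_m)\quad\text{for a.a.\ $U\in B^m$ with $w(U_0)>0$.}
\end{equation}
Take $m=2$ and integrate in $U_2$ against a smooth probability density supported in $\frac12B$. This shows that $u$ agrees a.e.\ on $\frac12B$ with a smooth function. That function is additive on $\frac14B$, so it equals $\la g,\cdot\ra$ there for some $g=g(\gamma,X)$. Now use \eqref{add} with $U\in(\frac14B)^m$. It gives $u(H)=\la g,H\ra$ for a.a.\ $H\in\frac m4B$ with $w(H)>0$, and $m$ is arbitrary. Finally, $g$ is a constant multiple of $\int_BG(\cdot,\cdot,H)H\,dH$, so $g\in L^2(\nu;\R^k)$.
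\end{proof}

Fix an even probability density $\eta\in C_0^\infty(B_r)$, with $r$ as in Lemma~\ref{comp}, and put $\theta(H):=\eta(h_1)\eta(h_2)$. Let
$$(T_\eps F)(\gamma):=\mathbb E\,F\Big(\sum_{x\in\gamma}\delta_{x+\eps\xi_x}\Big),$$
where the $\xi_x$ are independent with density $\eta$. On functions of $(\gamma,X)$, we let $T_\eps$ act in the variable $\gamma$ only.

\begin{lemma}\label{smooth}
On $L^2(\pi)$ and on $L^2(\nu)$, the operators $T_\eps$ are selfadjoint contractions which tend strongly to the identity as $\eps\to0$. If $F\in\Fe$, then $T_\eps F\in\Fe$ and
\begin{equation}\label{comm}
\nabla\widehat{T_\eps F}=-T_\eps\int(D_\eps^HF)\,\nabla\theta(H)\,dH.
\end{equation}
\end{lemma}

\begin{proof}
Independent identically distributed displacements preserve $\pi$, so $T_\eps$ is a contraction by the Jensen inequality. By independence, $T_\eps e_f=e_{\eta_\eps*f}$, where $\eta_\eps:=\eps^{-d}\eta(\cdot/\eps)$. Thus $T_\eps e_f\in\Fe$ and $T_\eps e_f\to e_f$. Moreover,
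$$(T_\eps e_f,e_{f'})=\exp\Big(z\int\big(f+f'+(\eta_\eps*f)f'\big)\,dx\Big)$$
is symmetric in $f$ and $f'$. The first assertion follows, because $\Fe$ is dense in $L^2(\pi)$ and $\nu$ is a product measure with first factor $\pi$.

Since $\hat e_f(\gamma,X)=e_f(\gamma)(1+f(x_1))(1+f(x_2))$, every $F\in\Fe$ satisfies
\begin{equation}\label{conv}
\widehat{T_\eps F}(\cdot,X)=T_\eps\int\theta(H)\,\hat F(\cdot,X+\eps H)\,dH.
\end{equation}
Differentiate in $X$, integrate by parts in $H$, and use $\int\nabla\theta\,dH=0$. This gives \eqref{comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mosco}]
By \eqref{quot} and \eqref{M}, $\E_\eps(F)\to\Q(F)$ for $F\in\FCC$. The definition of $\E_0$ and a diagonal argument give (M2).

To prove (M1), we may assume that $\E_{\eps_n}(F_n)$ has a finite limit. By Proposition~\ref{exist}, we may also assume that $F_n\in\Fe$. Put
$$G_n(\gamma,X,H):=(D^H_{\eps_n}F_n)(\gamma,X),\qquad w:=\alpha+\one_{B_r\times B_r}.$$
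By Lemma~\ref{comp}, $(G_n)$ is bounded in $L^2(\nu\otimes w\,dH)$. We pass to a weakly convergent subsequence. Identity \eqref{cocycle} holds with $W_jU=U_1+\dots+U_{j-1}$. So by Lemma~\ref{lin} the limit is $\la g,H\ra$ for some $g\in L^2(\nu;\R^{2d})$. Since $\alpha\le w$, weak lower semicontinuity gives
\begin{equation}\label{lsc}
\int dH\,\alpha(H)\int\la g,H\ra^2\,d\nu\le\lim_n\E_{\eps_n}(F_n).
\end{equation}

Selfadjoint contractions which tend strongly to the identity do not change weak limits. Hence $T_{\eps_n}F_n\to F$ weakly in $L^2(\pi)$, and by \eqref{comm}
$$\nabla\widehat{T_{\eps_n}F_n}\to-\int\la g,H\ra\,\nabla\theta(H)\,dH=g\quad\text{weakly in }L^2(\nu;\R^{2d}).$$
Thus $(F,g)$ lies in the weak closure of the linear space $\{(\Phi,\nabla\hat\Phi)\mid\Phi\in\FCC\}$, and therefore in its norm closure. Choose $\Phi_n\in\FCC$ with $\Phi_n\to F$ and $\nabla\hat\Phi_n\to g$ strongly. Then $\Q(\Phi_n)$ tends to the left-hand side of \eqref{lsc}. This proves (M1).

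For densely defined closed forms, Mosco convergence is equivalent to strong convergence of the semigroups \cite[Theorem~2.4.1, Corollary~2.6.1]{Mo}. The Markov property passes to the limit.
\end{proof}

\section{Diffusion approximation}\label{s4}

Let $\mathbb D:=D([0,\infty),\ddot\Gamma)$ carry the Skorokhod topology. Denote by $\mathbb P_\gamma^\eps$ the conditional law of $Y_\eps$ given $Y_\eps(0)=\gamma$.

\begin{theorem}\label{main}
Let $d\ge1$ and $z>0$, and let $a,b\ge0$ be even, integrable and not a.e.\ zero. The following statements are equivalent:

{\rm a)} $\int|h|^2a(h)\,dh<\infty$;

{\rm b)} $Y_\eps$ converges in law in $\mathbb D$ as $\eps\to0$;

{\rm c)} $Y_{\eps_n}$ converges in law in $\mathbb D$ for some sequence $\eps_n\to0$.

If they hold, the limit $Y_0$ is the stationary reversible Markov process with marginal law $\pi$ and Dirichlet form $\E_0$. It has continuous paths, and it is not constant in time. Furthermore, for every bounded continuous $\Psi:\mathbb D\to\R$,
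\begin{equation}\label{quench}
\int\pi(d\gamma)\,\Big|\int\Psi\,d\mathbb P^\eps_\gamma-\int\Psi\,d\mathbb P^0_\gamma\Big|^2\to0\quad\text{as }\eps\to0.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{quench}, convergence in law also holds for every initial distribution which is absolutely continuous with respect to $\pi$. We make no claim about convergence for individual initial configurations.
\end{remark}

Recall that a sequence of processes is $C$-tight if it is tight and all its limit points have continuous paths.

\begin{lemma}\label{tight}
Assume \eqref{M} and let $\eps_n\to0$. Then $(Y_{\eps_n})$ is $C$-tight in $\mathbb D$.
\end{lemma}

\begin{proof}
In $\R^\N$, $C$-tightness can be checked coordinatewise. By \eqref{emb}, it therefore suffices to treat $Z_\eps:=F(Y_\eps)$, where $F=\la\varphi,\cdot\ra$ and $\varphi\in C_0^\infty(\R^d)$. Fix $T>0$, and let $\eps$ run through the sequence $(\eps_n)$.

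We first estimate the jumps. Use the identity
$$(u-v)^4=4(u^3-v^3)(u-v)-3(u^2-v^2)^2$$
and the fact that, for $G,G'\in D(\E_\eps)$,
$$\lim_{t\to0}\frac1t\,\mathbb E\big(G(Y_\eps(t))-G(Y_\eps(0))\big)\big(G'(Y_\eps(t))-G'(Y_\eps(0))\big)=2\E_\eps(G,G').$$
Partition $[0,T]$ into $m$ equal intervals. By the Fatou lemma and stationarity,
\begin{align}
\mathbb E\sup_{t\le T}|Z_\eps(t)-Z_\eps(t-)|^4&\le\lim_{m\to\infty}m\,\mathbb E\big(Z_\eps(T/m)-Z_\eps(0)\big)^4\notag\\
&=2T\int dH\,\alpha(H)\int\eps^2(D_\eps^HF)^4\,d\nu\notag\\
&\le KT\int\alpha(H)|H|^2\min\{1,\eps^2|H|^2\}\,dH\to0.\label{jumps}
\end{align}
Here we used \eqref{quot} and $|\eps D_\eps^HF|\le K\min\{1,\eps|H|\}$.

Let $M_\eps$ be the martingale \eqref{mart} with $G=F$. It has the same jumps as $Z_\eps$, so it is locally square integrable. Comparing the It\^o formula for $Z_\eps^2$ with \eqref{mart} for $G=F^2$, we find
$$\la M_\eps\ra(t)=\int_0^tV_\eps(Y_\eps(s))\,ds,\qquad V_\eps:=L_\eps(F^2)-2FL_\eps F=\Sigma v_\eps,$$
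where
$$v_\eps(X)=\int\alpha(H)\big(u_\eps^H(X)+u_\eps^{-H}(X+\eps H)\big)\,dH,\qquad u_\eps^H:=\beta\,(D_\eps^HF)^2.$$
These functions do not depend on $\gamma$. By \eqref{quot}, $u_\eps^H$ converges in $L^1(dX)$ and has norm at most $K|H|^2$. Hence $v_\eps$ converges in $L^1(dX)$, and by \eqref{Mecke}, $V_\eps$ converges in $L^1(\pi)$. In particular, $(V_\eps)$ is uniformly integrable. For $s<t\le T$ and $R>0$,
$$\la M_\eps\ra(t)-\la M_\eps\ra(s)\le R(t-s)+\int_0^T(V_\eps-R)^+(Y_\eps(t'))\,dt'.$$
The last term has expectation $T\int(V_\eps-R)^+d\pi$, which is uniformly small for large $R$. So $(\la M_\eps\ra)$ is $C$-tight.

Locally square integrable martingales which start at zero and have $C$-tight predictable quadratic variations form a tight sequence \cite[Theorem~VI.4.13]{JS}. A tight sequence whose maximal jumps on bounded intervals tend to zero in probability is $C$-tight \cite[Proposition~VI.3.26]{JS}. By \eqref{jumps}, $(M_\eps)$ is thus $C$-tight.

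By reversibility, $t\mapsto Y_\eps((T-t)-)$ has the same law on $[0,T]$ as $Y_\eps$. Let $M'_\eps$ be the martingale \eqref{mart}, with $G=F$, of this reversed process. For fixed $s<t\le T$, the drift terms cancel, and almost surely
$$2\big(Z_\eps(t)-Z_\eps(s)\big)=\big(M_\eps(t)-M_\eps(s)\big)-\big(M'_\eps(T-s)-M'_\eps(T-t)\big).$$
So the modulus of continuity of $Z_\eps$ on $[0,T]$ is bounded by the mean of those of $M_\eps$ and $M_\eps'$, and these two martingales have the same law. Since the law of $Z_\eps(0)$ is fixed, $(Z_\eps)$ is $C$-tight.
\end{proof}

For the necessity of \eqref{M}, we look at the centers of mass of pairs. Fix a nonzero $\psi\in C_0^\infty(\R^d)$ and a bounded, even, compactly supported function $b_0$ with $0\le b_0\le b$, not a.e.\ zero. For a unit vector $e\in\R^d$, let
$$\Phi_e:=\Sigma\big(b_0(x_2-x_1)\,(\partial_e\psi)(x_1+x_2)\big)\in L^2(\pi).$$
This function depends continuously on $e$. It is nonzero, as one sees on the event that a large ball contains exactly two particles.

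\begin{lemma}\label{center}
Assume \eqref{M}, and let $e$ be a unit eigenvector of $C$ with eigenvalue $\lambda$. Then $\lambda\,(\Phi_e,F)^2\le K\E_0(F)$ for all $F\in L^2(\pi)$, where $K$ depends only on $z$, $b_0$ and $\psi$.
\end{lemma}

\begin{proof}
Let $F\in\FCC$. The function $b_0(x_2-x_1)$ is constant in the direction $\bar e$. By \eqref{Mecke} and integration by parts in this direction,
$$(\Phi_e,F)=-\frac12\int b_0(x_2-x_1)\,\psi(x_1+x_2)\,\la\nabla\hat F,\bar e\ra\,d\mu.$$
The Cauchy inequality, together with $b_0\le b$ and $\lambda\la v,e\ra^2\le\la Cv,v\ra$, gives $\lambda(\Phi_e,F)^2\le K\Q(F)$. The lemma now follows from the definition of $\E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume a). Let $0\le t_1<\dots<t_k$, and let $F_1,\dots,F_k$ be bounded and continuous. By Theorem~\ref{mosco}, the function
\begin{equation}\label{fdd}
\gamma\mapsto\int\prod_iF_i(\omega(t_i))\,\mathbb P^\eps_\gamma(d\omega)=P^\eps_{t_1}\big(F_1P^\eps_{t_2-t_1}(F_2\cdots)\big)(\gamma)
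\end{equation}
converges in $L^2(\pi)$ to the same expression with $P^0$ in place of $P^\eps$. Together with Lemma~\ref{tight}, this proves b), identifies the limit, and shows that it has continuous paths. If $Y_0$ were constant in time, then $\E_0$ would vanish identically. This contradicts Lemma~\ref{center} with $F=\Phi_e$.

Next, consider the measures $\int\pi(d\gamma)\,\mathbb P^\eps_\gamma\otimes\mathbb P^\eps_\gamma$ and $\int\pi(d\gamma)\,\mathbb P^\eps_\gamma\otimes\mathbb P^0_\gamma$ on $\mathbb D^2$. Their marginals converge to the law of $Y_0$. So they are tight along any sequence $\eps_n\to0$, and their limit points are carried by pairs of continuous paths. By the $L^2$-convergence of \eqref{fdd}, both tend to $\int\pi(d\gamma)\,\mathbb P^0_\gamma\otimes\mathbb P^0_\gamma$. Testing with $\Psi\otimes\Psi$ and expanding the square gives \eqref{quench}.

Clearly b) implies c). Suppose now that a) fails. We add an index $R$ to the objects built from $a\one_{B_R}$ in place of $a$, for large $R$. Then $\E_\eps^R\le\E_\eps$ on $L^2(\pi)$, because both forms are closures from $\FC$. The largest eigenvalue $\lambda_R$ of $C_R$ tends to infinity. Along a sequence $R\to\infty$, corresponding unit eigenvectors $e_R$ converge to some $e$.

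Fix $t>0$. By the spectral theorem, $\E_\eps(P_t^\eps\Phi_e)\le\|\Phi_e\|^2/t$. Let $F$ be a weak limit point of $P_t^\eps\Phi_e$ as $\eps\to0$. By (M1) for $\E^R_\eps$ and Lemma~\ref{center},
$$\lambda_R(\Phi_{e_R},F)^2\le K\E_0^R(F)\le K\|\Phi_e\|^2/t.$$
Letting $R\to\infty$, we get $(\Phi_e,F)=0$. Hence $\|P^\eps_{t/2}\Phi_e\|^2=(\Phi_e,P_t^\eps\Phi_e)\to0$.

Since $\Phi_e\ne0$, we can choose $G\in\FC$ with $\|G-\Phi_e\|<\|G\|$. For every $t>0$,
$$\limsup_{\eps\to0}\mathbb E\,G(Y_\eps(0))G(Y_\eps(t))=\limsup_{\eps\to0}\|P^\eps_{t/2}G\|^2\le\|G-\Phi_e\|^2.$$
If c) held with limit $Y$, then $\mathbb E\,G(Y(0))G(Y(t))\le\|G-\Phi_e\|^2$ for all but countably many $t>0$. By right continuity, the left-hand side tends to $\|G\|^2$ as $t\to0$. This contradiction shows that c) implies a).
\end{proof}

\begin{corollary}
Under the hypotheses of \cite[Theorem~3]{FKKL}, $Y_\eps$ converges in law to the diffusion of \cite[Proposition~4]{FKKL}, with generator \eqref{L0}, started from $\pi$. For $d\ge2$, the convergence holds in $D([0,\infty),\Gamma)$.
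\end{corollary}

\begin{proof}
By Remark~\ref{closable}, $\E_0$ is the closure of $\Q$, which is the Dirichlet form of that diffusion. For $d\ge2$, the diffusion lives on $\Gamma$ by the cited proposition. All the laws involved are then carried by the subspace $D([0,\infty),\Gamma)$ of $\mathbb D$.
\end{proof}

We turn to the momentum-conserving dynamics from the end of \cite[Section~4]{FKKL}. Put $h^*:=(h,-h)$. A pair $X$ now jumps to $X+\eps h^*$ at rate $\eps^{-2}a(h)\,b(x_2-x_1-\eps h)\,dh$. Proposition~\ref{exist} holds with the same proof, using the measure $J_\eps=a(h)\beta(X+\eps h^*/2)\,d\mu\,dh$ and the involution $(X,h)\mapsto(X+\eps h^*,-h)$. With
$$(\widetilde D_\eps^hF)(\gamma,X):=\eps^{-1}\big(\hat F(\gamma,X+\eps h^*/2)-\hat F(\gamma,X-\eps h^*/2)\big),$$
the forms become
\begin{align*}
\E_\eps(F)&=\frac12\int dh\,a(h)\int(\widetilde D_\eps^hF)^2\,d\nu,\\
\Q(F)&=\frac12\int dh\,a(h)\int\big\la(\nabla_{x_1}-\nabla_{x_2})\hat F,h\big\ra^2\,d\nu.
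\end{align*}
Let $\E_0$ again be the relaxation of $\Q$.

\begin{theorem}
Assume \eqref{M}, and assume that $a$ is bounded below by a positive constant near the origin. Then Theorem~\ref{mosco} holds for the momentum-conserving dynamics. The processes $Y_\eps$ converge in law in $\mathbb D$ to the stationary Markov process with Dirichlet form $\E_0$, this process has continuous paths, and \eqref{quench} holds.
\end{theorem}

\begin{proof}
The argument for \eqref{quot} applies to $\widetilde D^h_\eps F$, with limit $\la\nabla\hat F,h^*\ra$. This gives (M2). It also gives Lemma~\ref{tight}, where now
$$v_\eps(X)=\int a(h)\,\big(\beta\,(\widetilde D_\eps^hF)^2\big)(X+\eps h^*/2)\,dh.$$

For (M1), take $F_n\in\Fe$ as before and apply Lemma~\ref{lin} with $k=d$, $w=a$, $G_n=\widetilde D^h_{\eps_n}F_n$ and
$$W_jU=(U_1+\dots+U_{j-1}+U_j/2-U_0/2)^*.$$
A subsequence of $G_n$ tends weakly to $\la g,h\ra$. Choose the radius $r$ in the definition of $T_\eps$ so that $a$ is bounded below on $B_{2r}$. In \eqref{conv}, substitute $H=\bar s+h^*/2$. The density $\vartheta(s,h):=\eta(s+h/2)\eta(s-h/2)$ is even in $h$ and vanishes for $h\notin B_{2r}$. Integrating by parts in $h$ and using that $\nabla_h\vartheta$ is odd, we get for $F\in\Fe$
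$$(\nabla_{x_1}-\nabla_{x_2})\widehat{T_\eps F}(\cdot,X)=-T_\eps\iint(\widetilde D_\eps^hF)(\cdot,X+\eps\bar s)\,\nabla_h\vartheta(s,h)\,ds\,dh.$$
The shifts by $\eps\bar s$ are unitary in $L^2(\nu)$ and tend strongly to the identity. Hence $(\nabla_{x_1}-\nabla_{x_2})\widehat{T_{\eps_n}F_n}\to g$ weakly, and (M1) follows as in Theorem~\ref{mosco}. The remaining assertions follow as in the first two paragraphs of the proof of Theorem~\ref{main}.
\end{proof}

\begin{remark}
The lower bound on $a$ takes the place of Lemma~\ref{comp}. We do not know whether it can be dropped for this second dynamics.
\end{remark}

\section{Convergence of generators and non-uniqueness}\label{s5}

The hypotheses of \cite[Theorem~3]{FKKL} imply those of the next proposition.

\begin{proposition}
Assume \eqref{M}, and let $b\in W^{1,1}(\R^d)\cap W^{1,2}(\R^d)$. Then $L_\eps F\to L_0F$ in $L^2(\pi)$ for each $F\in\FCC$.
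\end{proposition}

\begin{proof}
Let a subscript $t$ denote evaluation at $X+t\eps H$, and put $\partial_H:=\la H,\nabla\ra$. For $\eps\ge0$, define
$$\ell_\eps^H:=\frac12\int_0^1dt\int_{t-1}^tds\,\Big[\big((\partial_H\beta)_t+(\partial_H\beta)_{t-1}\big)(\partial_H\hat F)_s+(\beta_t+\beta_{t-1})(\partial_H^2\hat F)_s\Big].$$
Then $\ell_0^H=\partial_H(\beta\,\partial_H\hat F)$. For $\eps>0$ we have $2\eps^2\ell_\eps^H=j(1)-j(0)$ a.e., where $j(t):=(\beta_t+\beta_{t-1})(\hat F_t-\hat F_{t-1})$. Since $\alpha$ is even,
\begin{equation}\label{rep}
L_\eps F=\int\alpha(H)\,\Sigma\ell_\eps^H\,dH,\qquad\eps\ge0.
\end{equation}
For a symmetric function $u(x_1,x_2)\ge0$, the Mecke identity gives
$$\|\Sigma u\|^2=\frac{z^4}4\Big(\int u\,dX\Big)^2+z^3\int\Big(\int u\,dx_2\Big)^2dx_1+\frac{z^2}2\int u^2\,dX.$$
After symmetrization, the Young inequality yields
$$\big\|\Sigma\big(\one_\Lambda(x_i)f(x_2-x_1)\big)\big\|\le K(\|f\|_{L^1}+\|f\|_{L^2}),$$
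where $K$ depends only on $z$ and $|\Lambda|$. Hence, by \eqref{der},
$$\|\Sigma\ell_\eps^H\|\le K|H|^2\big(\|b\|_{W^{1,1}}+\|b\|_{W^{1,2}}\big)\quad\text{for all }\eps\ge0.$$
For $b\in C_0^\infty$ and fixed $H$, dominated convergence gives $\Sigma\ell_\eps^H\to\Sigma\ell_0^H$ in $L^2(\pi)$. As $\ell_\eps^H$ is linear in $b$, the last bound extends this to all $b\in W^{1,1}\cap W^{1,2}$. The same bound and \eqref{M} allow us to pass to the limit in \eqref{rep}.
\end{proof}

We finally show that the operator $(L_0,\FCC)$ need not determine a Markov process. In the example below, Theorem~\ref{main} says that the jump dynamics selects the Friedrichs extension.

\begin{theorem}\label{nonuniq}
Let $d\ge2$, and let $a$ be radial with compact support. There is an even, compactly supported function $b\ge0$ of class $C^1$ for which $(L_0,\FCC)$ has two different selfadjoint extensions generating conservative Markov semigroups in $L^2(\pi)$. In particular, $(L_0,\FCC)$ is not essentially selfadjoint.
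\end{theorem}

\begin{proof}
We may assume that $C$ is the identity matrix.

\emph{Step 1: two weights in the plane.} Let $m:=28$ and $\lambda:=1/(3m)$. Cut $Q:=[1,2]^2$ into $m^2$ equal squares, and let $Q_i$ be the closed square of side $\lambda$ concentric with the $i$-th of them. Let $\tau_i$ be the homothety of ratio $\lambda$ taking $Q$ onto $Q_i$. For a word $v=i_1\dots i_n$ of length $|v|=n\ge0$, put $\tau_v:=\tau_{i_1}\circ\dots\circ\tau_{i_n}$.

Let $p_+$ be the upper left corner of $Q$, and $p_-$ the lower right one. Define a comb $Z_+$ as the union of the following segments:
\begin{itemize}
\item the left side of $Q$;
\item for each row of squares $Q_i$, the horizontal segment at distance $\lambda/2$ above the row, running from the left side of $Q$ to above the last point $\tau_ip_+$ of the row;
\item the vertical segments of length $\lambda/2$ joining these to the points $\tau_ip_+$.
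\end{itemize}
Let $Z_-$ be the reflection of $Z_+$ in the center of $Q$. The sets $Z_\pm\subset Q$ are compact, connected and disjoint, with $p_\pm\in Z_\pm$ and $Z_\pm\cap Q_i=\{\tau_ip_\pm\}$.

Let $V_\pm$ be the open $\sigma$-neighbourhood of $Z_\pm$. We claim that, for small $\sigma\in(0,1)$, the sets $\tau_vV_+$ and $\tau_{v'}V_-$ are disjoint for all words $v,v'$. Cancel the common initial part of $v$ and $v'$. If both remaining words are nonempty, the two sets lie within distance $\sigma\lambda$ of different squares $Q_i$, which are at least $2\lambda$ apart. If one word is empty, it suffices to note that $Z_\pm$ does not meet the compact set
$$Z_\mp\cup\bigcup_i\tau_iZ_\mp\cup\bigcup_{i,j}\tau_i\tau_jQ.$$
This proves the claim. The first case also shows that, for a fixed sign and a fixed length $|v|$, the sets $\tau_vV_\pm$ are pairwise disjoint.

Choose $0\le\zeta_\pm\in C_0^\infty(V_\pm)$ equal to $1$ on the $\sigma/2$-neighbourhood of $Z_\pm$, and set
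$$w_\pm:=\sum_{n=0}^\infty\lambda^{3n/2}\sum_{|v|=n}\zeta_\pm\circ\tau_v^{-1}.$$
The $n$-th term has $C^1$-norm at most $K\lambda^{n/2}$. So $w_\pm$ are $C^1$ functions supported in $(0,3)^2$, and $w_+w_-=0$.

For $f\in C^1(\R^2)$, let $I_\pm(f)$ be the mean of $f$ over the disc of radius $\sigma/4$ about $p_\pm$. Since $Z_\pm$ is connected, the Poincar\'e inequality along a chain of discs gives
$$|I_\pm(f)-I_\pm(f\circ\tau_i)|^2\le K\int\zeta_\pm|\nabla f|^2\,dx.$$
Put $I_\pm^n(f):=m^{-2n}\sum_{|v|=n}I_\pm(f\circ\tau_v)$. Apply the last inequality to $f\circ\tau_v$, use the scale invariance of the Dirichlet integral in the plane, and average over $v$ and $i$. We get
$$|I_\pm^n(f)-I_\pm^{n+1}(f)|^2\le K\big(m^{-2}\lambda^{-3/2}\big)^n\int w_\pm|\nabla f|^2\,dx.$$
Here $m^{-2}\lambda^{-3/2}=\sqrt{27/28}<1$. Also, $I_+^n(f)-I_-^n(f)\to0$, because $f$ is uniformly continuous on $[0,3]^2$. Summing over $n$, we arrive at
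\begin{equation}\label{poinc}
|I_+(f)-I_-(f)|^2\le K\int(w_++w_-)|\nabla f|^2\,dx,\qquad f\in C^1(\R^2).
\end{equation}

Write $x=(x',x'')\in\R^2\times\R^{d-2}$. Fix an even, nonzero function $0\le\chi\in C_0^\infty(\R^{d-2})$, with $\chi=1$ if $d=2$. Define
$$b_\pm(x):=\big(w_\pm(x')+w_\pm(-x')\big)\chi(x''),\qquad b:=b_++b_-.$$

\emph{Step 2: a second Dirichlet form.} Let $O:=\{\beta>0\}$, an open subset of $\R^{2d}$. Let $D(\E_*)$ consist of all $G\in L^2(\pi)$ such that $\hat G(\gamma,\cdot)$ has a weak gradient in $O$ for a.a.\ $\gamma$ and
$$\E_*(G):=\int|\nabla\hat G|^2\,d\nu<\infty.$$
This form is closed, by \eqref{loc} and because $\beta$ is locally bounded away from zero on $O$. It is a Dirichlet form by the chain rule, and $\E_*(1)=0$. It extends $\Q$, and hence it extends the closure $\E_0$ of $\Q$.

Let $F\in\FCC$, $G\in D(\E_*)$ and $\delta>0$. The vector field $(\beta-\delta)^+\nabla\hat F$ is Lipschitz in $X$, and by \eqref{der} it has compact support in $O$. Therefore
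$$\int(\beta-\delta)^+\la\nabla\hat F,\nabla\hat G\ra\,d\mu=-\int\hat G\,\Div\big((\beta-\delta)^+\nabla\hat F\big)\,d\mu.$$
Let $\delta\to0$, using \eqref{loc} and the fact that $\nabla\beta=0$ outside $O$. By \eqref{Mecke}, we get $\E_*(F,G)=-(L_0F,G)$. So the generators of $\E_*$ and of $\E_0$ both extend $(L_0,\FCC)$.

\emph{Step 3: the two forms differ.} Take a nonzero $\psi\in C_0^\infty(\R^d)$ and put
$$u(X):=\one_{\{b_+>0\}}(x_2-x_1)\,\psi(x_1+x_2).$$
The first factor is locally constant on $O$, since $b_+b_-=0$. Choose a ball $\Lambda$ which contains $x_i$ and $x_i+\operatorname{supp}b$, $i=1,2$, whenever $u(X)\ne0$. Choose $\Theta\in\FCC$ such that $\Theta(\gamma)=0$ if $\gamma(\Lambda)>0$, and $\pi(\Theta=1)>0$. Set $F_*:=\Sigma\big(\Theta(\gamma)u(X)\big)$. At most one unordered pair contributes to this sum, so $F_*$ is bounded. For a.a.\ $X\in O$,
$$\hat F_*(\gamma,X)=\Theta(\gamma)u(X)+\sum_{\{y_1,y_2\}\subset\gamma}u(y_1,y_2)\,\hat\Theta(\gamma\setminus\{y_1,y_2\},X).$$
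Mixed pairs do not contribute: if $X\in O$ and $u(x_1,y)\ne0$, then $x_2\in\Lambda$, and the same holds with $x_1,x_2$ exchanged. A term of the last sum vanishes unless $\gamma\cap\Lambda=\{y_1,y_2\}$. By \eqref{der} for $\Theta$, it follows that $F_*\in D(\E_*)$.

Suppose that $F_*\in D(\E_0)$. Then there are $F_n\in\FCC$ with $F_n\to F_*$ in $L^2(\pi)$ and $\E_*(F_n-F_*)\to0$. Use the coordinates $(x',x'')=x_2-x_1$ and $y=x_1+x_2$, and regard $\hat F_n$ as a smooth function $f_n$ of $x'$. By \eqref{loc} and the Fubini theorem, we can pass to a subsequence and fix $\gamma,x'',y$ with $\Theta(\gamma)=1$, $\chi(x'')>0$ and $\psi(y)\ne0$ so that
$$f_n\to\psi(y)\one_{\{w_+>0\}}\ \text{ in }L^1(\{w_++w_->0\}),\qquad\int(w_++w_-)|\nabla f_n|^2\,dx'\to0.$$
Then $I_+(f_n)-I_-(f_n)\to\psi(y)\ne0$, which contradicts \eqref{poinc}. Hence $\E_*\ne\E_0$.
\end{proof}

\end{document}
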